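# Learning Formulas with Unboundedly Many Variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study grammar-restricted exact learning of first-order formulas from finite structures, with no bound on the number of variables. The grammar prescribes the shape of a formula and the learner chooses its variables. For grammars of bounded quantifier alternation, we show that realizability is decidable and TOWER-complete, and that smallest solutions can be synthesized. With unbounded alternation, realizability is undecidable, already for prenex sentences whose matrix is a disjunction of two conjunctions of literals. We obtain a complete decidability classification of the prenex classes with $k$-term DNF, $k$-clause CNF and $k$-term pseudo-DNF matrices, which arise in invariant inference.

## 1 Introduction

Learning a logical formula from labeled structures is a basic step in inferring invariants, queries and specifications. Without a syntactic restriction the task is uninformative, since a first-order sentence can list the positive examples up to isomorphism. One therefore restricts the hypotheses by a grammar. The *realizability* problem asks whether the grammar contains a sentence that separates the examples, and the *synthesis* problem asks for such a sentence.

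Krogmeier and Madhusudan [KM22] solved both problems for first-order logic with a fixed number of variables. Their tree automata store an assignment to the variables, so the bound is essential to the method. Many hypothesis classes have no such bound. Conjunctive queries and prefix classes do not, and neither do the prenex sentences with few clauses or terms that are used to infer invariants of distributed protocols [KPIA20, KPSA22].

This paper determines what happens when the bound is removed. We use *shape grammars*, which constrain quantifiers, connectives and relation symbols, and allow any variable in scope as an argument of an atom.

*Bounded Alternation.* A bound on quantifier alternation can replace the bound on variables. Over given finite structures, every formula is equivalent to a formula *of the same shape* whose number of variables depends only on the structures, the free variables and the alternation depth. Realizability and synthesis are therefore decidable for every shape grammar of bounded alternation (Theorem 2).

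*Unbounded Alternation.* Our main result is that the two bounds cannot both be dropped (Theorem 3). It is undecidable whether finitely many finite structures are separated by a sentence

$$Q_1x_1\cdots Q_Nx_N\,(c_1\vee c_2),$$

where $c_1$ and $c_2$ are conjunctions of literals. The same holds for the matrix $c_1\to c_2$. The signature is fixed, and the grammar encodes no computation. In the first case the source of undecidability is topological: alternating quantifiers can subdivide a square arbitrarily finely, and a separator exists exactly when a given loop is contractible.

*Complexity.* The decidable case is TOWER-complete, and the height of the tower is linear in the number of alternations (Theorem 13).

*Further Results.* Take any set of quantifier prefixes, with matrices in $k$-term DNF, $k$-clause CNF or $k$-term pseudo-DNF. Realizability is undecidable if and only if $k\ge2$ and the prefixes have unbounded alternation (Theorem 16). We also give a condition on grammars under which unbounded alternation is harmless (Theorem 17).

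## 2 Examples

### 2.1 Example 1: A Shape Can Force Many Variables

Let the positive examples be directed cycles of distinct prime lengths $p_1,\dots,p_m$, and let the negative example be a directed cycle of another prime length. Allow only sentences $\exists\bar x\,\bigwedge E(x_i,x_j)$.

The sentence describing a cycle of length $p_1\cdots p_m$ is a separator. Conversely, the atoms of any separator contain an oriented cycle whose net length is nonzero and divisible by every $p_i$. So $p_1\cdots p_m$ variables are needed, far more than any example has elements.

### 2.2 Example 2: Small Structures Constrain Syntax

Let $\mathbf 1$ be the one-element structure in which every relation holds. A prenex sentence whose matrix is a conjunction of literals is true in $\mathbf 1$ exactly when no literal is negative. Adding $\mathbf 1$ as a positive example thus forbids negation.

Two elements constrain equality. Consider a conjunction of equalities under a quantifier prefix, and group its variables into connected components. We will use the following observation twice.

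> **(★)** If one player of the evaluation game can make all the equalities true on a two-element domain, then in each component every variable except the earliest belongs to that player.

Otherwise the opponent could give a later variable a value different from that of the earliest one.

## 3 Background

### 3.1 Logic

Signatures are finite and relational. They may be many-sorted, except in §6 and §8.1, which use one sort. Input structures are finite and their sorts are nonempty. Formulas are in negation normal form and may contain equality, $\top$ and $\bot$. The *width* of a formula is the largest number of free variables in any subformula.

The classes $\Sigma_0=\Pi_0$ consist of the quantifier-free formulas. The class $\Sigma_d$ is the closure of $\Pi_{d-1}$ under $\wedge,\vee,\exists$, and $\Pi_d$ is defined dually.

In the evaluation game for a prenex sentence, *Verifier* chooses the existential variables and *Falsifier* the universal ones. A strategy gives each of a player's variables as a function of the opponent's earlier variables. A conjunction of atoms holds in a direct product exactly when it holds in every factor, and it is preserved by homomorphisms.

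### 3.2 Shape Grammars

The *shape* of a formula is its parse tree with all variables erased. Sorts are kept. A *shape grammar* is a regular tree grammar of shapes. We may assume that its productions have the forms

$$X\to\lambda,\qquad X\to Y,\qquad X\to Y\wedge Z,\qquad X\to Y\vee Z,\qquad X\to\exists\,Y,\qquad X\to\forall\,Y,$$

where $\lambda$ is $\top$, $\bot$ or the shape of a literal. The *formulas of $X$* are all formulas whose shape is derivable from $X$. We write $L(G)$ for the formulas of the start symbol of $G$.

Draw an edge from $X$ to each nonterminal in its productions, and call the strongly connected components of this graph *components*. A quantifier production is *internal* if both its nonterminals lie in one component. A component is *mixed* if it has internal productions for both $\exists$ and $\forall$.

A grammar $G$ has *bounded alternation* if $L(G)\subseteq\Sigma_d$ for some $d$. Once useless nonterminals are removed, this holds exactly when no component is mixed. In that case $d=2|G|+1$ suffices, because a branch never returns to a component it has left.

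### 3.3 Prenex Classes

A *cube* is a conjunction of literals. A *$k$-term DNF* is a disjunction of at most $k$ cubes, and a *$k$-clause CNF* is the negation of a $k$-term DNF. A *$k$-term pseudo-DNF*, or pDNF, is a formula $\neg c_1\vee c_2\vee\dots\vee c_j$ with $j\le k$ and cubes $c_i$ [KPSA22]. Thus a two-term pDNF is an implication between cubes.

A set $\mathcal Q\subseteq\{\exists,\forall\}^*$ of prefixes has *unbounded alternation* if its words have arbitrarily many quantifier blocks.

## 4 Realizability and Synthesis Problems

> **Problem 1: Separator realizability and synthesis**
>
> *Input:* A shape grammar $G$ and a *sample*, consisting of finite sets $\mathit{Pos}$ and $\mathit{Neg}$ of structures.
>
> *Output:* A sentence in $L(G)$ that is true throughout $\mathit{Pos}$ and false throughout $\mathit{Neg}$, or "No" if there is none.

> **Problem 2: Query realizability and synthesis**
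>
> *Input:* A shape grammar $G$, variables $\bar v$, and structures $A_1,\dots,A_m$, each with a set of assignments to $\bar v$.
>
> *Output:* A formula in $L(G)$, with free variables among $\bar v$, that defines the given set in each $A_i$, or "No" if there is none.

The table summarizes the results for separator realizability.

| Hypothesis class | Complexity |
|---|---|
| Any grammar over a fixed signature and a fixed number $k>4$ of variables | EXPTIME-complete [KM22] |
| Shape grammars within $\Sigma_d$ | In $(2d+1)$-EXPTIME; $(d-2)$-EXPSPACE-hard for odd $d\ge3$ |
| Shape grammars of bounded alternation | TOWER-complete |
| Prenex, one term or clause | Decidable |
| Prenex, unbounded alternation, $k\ge2$ terms or clauses | Undecidable |

## 5 Solving Realizability and Synthesis for Bounded Alternation

### 5.1 Compressing Variables

Fix $m$ structures with at most $n$ elements each. Two existential variables that receive the same witness in every true instance can be identified. We apply this observation one level of alternation at a time. Define

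$$w(0,r)=r,\qquad w(d,r)=w\bigl(d-1,\;r+n^{mn^r}\bigr).$$

**Lemma 1.** *Let $\varphi\in\Sigma_d\cup\Pi_d$ have its free variables among $r$ variables $\bar v$. On the given structures, $\varphi$ is equivalent to a formula of the same shape that has free variables among $\bar v$ and width at most $w(d,r)$.*

*Proof.* We use induction on $d$. The case $d=0$ is immediate. By duality, assume $\varphi\in\Sigma_d$.

Rename bound variables apart and write $\varphi=C[\psi_1,\dots,\psi_s]$, where $\psi_i\in\Pi_{d-1}$ and the context $C$ is built from $\wedge,\vee,\exists$. Let $\bar y$ be the variables bound in $C$, and obtain $\theta$ from $\varphi$ by deleting their quantifiers. Then $\varphi\equiv\exists\bar y\,\theta$.

Let $L$ be the set of pairs $(A,\alpha)$, with $A$ a given structure and $\alpha$ an assignment to $\bar v$, that satisfy $\varphi$. For each such pair, choose witnesses for $\bar y$. The *column* of $y$ is its sort together with the function sending each pair in $L$ to the witness for $y$. There are at most $n^{mn^r}$ columns.

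Let $y^*$ be the outermost variable with the same column as $y$ among those bound on the path from the root to the quantifier of $y$, including $y$ itself. In all atoms, replace each $y$ by $y^*$. The result $\varphi'$ has the shape of $\varphi$. Since $y^*$ is in scope wherever $y$ is, we have

$$\varphi'\equiv\exists\bar y\,\theta[\bar y^*/\bar y].$$

This formula implies $\varphi$. It is also true on $L$, with the same witnesses. So $\varphi'$ and $\varphi$ agree on the given structures.

On any path of $C$, the variables of the form $y^*$ have distinct columns. Hence every subformula of $\varphi'$ rooted in $C$, and every substituted $\psi_i$, has at most $r+n^{mn^r}$ free variables. Apply the induction hypothesis to the substituted $\psi_i$. ∎

### 5.2 Decision Procedure

Compute $d$ with $L(G)\subseteq\Sigma_d$, and let $k=w(d,r)$, where $r=0$ for separators. A formula of width $k$ can be written with $k+1$ variable names per sort. Instantiate the productions of $G$ with these names in all possible ways. This gives an ordinary regular tree grammar over a finite-variable logic. By Lemma 1, every solution in $L(G)$ has a counterpart of the same shape in this grammar.

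We are now in the setting of [KM22]. The set of free variables of a formula and its truth table on the input structures are determined by the corresponding data for its immediate subformulas. These data form the states of a bottom-up tree automaton. We intersect it with the grammar, test emptiness, and extract a smallest accepted tree.

The running time is doubly exponential in $k$ and the input size. For fixed $d\ge1$, the number $w(d,0)$ is at most $(2d-1)$-fold exponential in the input size. This proves the following.

**Theorem 2.** *Separator and query realizability are decidable for shape grammars of bounded alternation, and a smallest solution can be synthesized whenever one exists. Both problems are in TOWER. For fixed $d$ and grammars within $\Sigma_d$, separator realizability is in $(2d+1)$-EXPTIME.*

Here TOWER is the class of problems solvable in time bounded by a tower of exponentials of elementary height. Completeness for it is under elementary reductions [Sch16].

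## 6 Realizability with Unbounded Alternation

**Theorem 3.** *Let $k\ge2$, and let $\mathcal Q$ be a set of prefixes of unbounded alternation. Separator realizability is undecidable for prenex sentences with a prefix in $\mathcal Q$ and a $k$-term DNF matrix. The same holds for $k$-clause CNF and for $k$-term pDNF. In each case a fixed signature suffices, and equality may be allowed or forbidden.*

Every prefix is a subsequence of a word in $\mathcal Q$, and vacuous quantifiers can be added freely. So we may allow all prefixes. Negating a sentence and exchanging $\mathit{Pos}$ with $\mathit{Neg}$ turns the DNF case into the CNF case. The separators that we construct are equality-free, while our arguments about arbitrary separators allow equality. The next lemma reduces the theorem to $k=2$.

**Lemma 4.** *For both DNF and pDNF, realizability with $k$ terms and $\mathit{Neg}\ne\varnothing$ reduces to realizability with $k+1$ terms, using two more unary symbols.*

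*Proof.* Add symbols $P,P'$, empty in the old structures. Pick $B\in\mathit{Neg}$. Add as negative examples the two expansions of $B$ in which one of $P,P'$ is full and the other is empty. Add as a positive example the expansion in which both are full.

If $\bar Q\,\theta$ separates the old sample, then $\bar Q\,\exists z\,(\theta\vee(P(z)\wedge P'(z)))$ separates the new one.

Conversely, take a separator of the new sample with $k+1$ terms. Each literal over $P$ or $P'$ is true everywhere in some negative example. So in the pDNF case, no such literal occurs in the clause $\neg c_1$. Some unnegated cube contains a positive atom over $P$ or $P'$, since otherwise truth in the new positive example would imply truth in $B$. Delete all such cubes, and delete the negative literals over $P,P'$ from the others. The result has at most $k$ terms and separates the old sample. ∎

### 6.1 Implications Between Cubes

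A *domino system* is a finite set $\Theta$ of tiles with relations $H,V\subseteq\Theta^2$. A tiling assigns tiles to points so that horizontally consecutive tiles are in $H$ and vertically consecutive tiles are in $V$. It is undecidable whether $\mathbb Z^2$ has a tiling [Ber66]. By compactness, if it has none, then some finite square has none.

We use binary symbols $E,\mathit{Next},\mathit{Hor},\mathit{Ver}$ and a ternary symbol $\mathit{Pair}$. Let $S=\{1,2,3,4\}$.

**The structure $A$.** Its domain is $S\uplus S^2\uplus\Theta$. The relation $E$ is the equivalence relation whose only nontrivial class is $\{3,4\}$. Let $\kappa$ send $1$ and $2$ to $1$, send $3$ to $2$, and send every other element to $4$. For $a,b\in S$, write $a\triangleright b$ if $E(\kappa(a),b)$. The relation $\mathit{Next}$ is the graph of $\kappa$. With $a,b,c$ ranging over $S$, put

$$\mathit{Pair}=\{(a,b,(a,b))\},\quad \mathit{Hor}=\{((a,c),(b,c)):a\triangleright b\},\quad \mathit{Ver}=\{((c,a),(c,b)):a\triangleright b\}.$$

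**The structure $B$.** Its domain is $\{p,p',*\}\uplus\Theta$. The relation $E$ is the equivalence relation whose only nontrivial class is $\{p,p'\}$. The other relations contain all tuples except:

- $\mathit{Next}(p,e)$ for $e\notin\{p,p'\}$;
- $\mathit{Pair}(p,p,e)$ for $e\notin\Theta$;
- $\mathit{Hor}(t,t')$ for $(t,t')\in\Theta^2\setminus H$, and $\mathit{Ver}(t,t')$ for $(t,t')\in\Theta^2\setminus V$.

**The sample.** The positive examples are $A$ and $\mathbf 1$. The negative examples are:

- the structure $B$;
- for each symbol $R\ne E$, the structure $\mathbf 1_R$ obtained from $\mathbf 1$ by emptying $R$;
- a two-element structure $\mathbf 2$ in which $E$ is equality and the other relations are empty.

**Lemma 5.** *The sample has a prenex separator with a two-term pDNF matrix if and only if $\mathbb Z^2$ has no tiling.*

*Proof.* Suppose that $\{1,\dots,N\}^2$ has no tiling, where $N\ge2$. Consider

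$$\forall x_0\,\exists y_1\forall x_1\cdots\exists y_N\forall x_N\,\exists (z_{ij})_{1\le i,j\le N}\ \Bigl(\bigwedge_{i=1}^N E(y_i,x_i)\to c\Bigr).$$

Here $c$ is the conjunction of all atoms $\mathit{Next}(x_{i-1},y_i)$, $\mathit{Pair}(x_i,x_j,z_{ij})$, $\mathit{Hor}(z_{ij},z_{i+1,j})$ and $\mathit{Ver}(z_{ij},z_{i,j+1})$ whose indices are in range.

In $A$, Verifier plays $y_i=\kappa(x_{i-1})$. If the premise holds, then $x_1\triangleright\dots\triangleright x_N$, and she wins with $z_{ij}=(x_i,x_j)$.

In $B$, Falsifier plays $x_0=p$. He then plays $x_i=p$ if $y_i\in\{p,p'\}$, and $x_i=y_i$ otherwise. The premise holds. If $c$ held, every $x_i$ would be $p$ by induction, and the $z_{ij}$ would tile the square. So the sentence is false in $B$. It also has the required value in each small example.

For the converse, suppose that $t$ tiles $\mathbb Z^2$ and that a separator exists, with negated cube $g$. Falsifier can make $g$ true in every negative example. The examples $\mathbf 1_R$ therefore force $g$ to consist of $E$-atoms and equalities. The example $\mathbf 1$ then forces the matrix to be $g\to c$ with $c$ a conjunction of atoms. By (★) applied in $\mathbf 2$, every variable except the earliest in each connected component of $g$ is universal.

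For $i\in\mathbb Z$, let $\sigma_i\in S^{\mathbb Z}$ be the sequence $\cdots1\,1\,2\,3\,4\,4\cdots$ with its $2$ at position $i$. In the power $A^{\mathbb Z}$, the sequence $\kappa(\sigma_i)$ is $E$-equivalent to $\sigma_j$ exactly when $j=i+1$. Define $h:A^{\mathbb Z}\to B$ as follows:

- each $\sigma_i$ goes to $p$, and the other members of its $E$-class go to $p'$;
- the sequence of pairs $(\sigma_i,\sigma_j)$ goes to $t(i,j)$;
- a constant sequence of tiles goes to that tile;
- every other sequence goes to $*$.

None of the tuples excluded from $B$ is the image of a tuple in the corresponding relation of $A^{\mathbb Z}$. Moreover, $h$ maps each $E$-class *onto* an $E$-class. Thus $h$ is a surjective homomorphism.

Let Falsifier follow a winning strategy in $B$. We give every variable a *lift* in $A^{\mathbb Z}$, which $h$ maps to its value in $B$. For an existential variable, Verifier applies her winning strategy for $A$ in each coordinate and plays the image under $h$. When Falsifier plays $e$ for a variable $x$, there are three cases.

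1. If $x$ is earliest in its component, lift it to any preimage of $e$. This includes variables that do not occur in $g$.
2. If an earlier variable of the component has value $e$, reuse its lift.
3. Otherwise, choose a preimage of $e$ in the $E$-class of the lift of the earliest variable of the component. One exists, because Falsifier's strategy guarantees $g$, so $e$ is $E$-equivalent to the value of that variable.

Within a component, all lifts are $E$-equivalent, and variables with equal values have equal lifts. Since $g$ holds in $B$, it holds in $A^{\mathbb Z}$. Hence $c$ holds in every coordinate, so it holds in $A^{\mathbb Z}$ and in $B$. This contradicts Falsifier's win. ∎

### 6.2 Disjunctions of Two Cubes

The premise in §6.1 restricts every move of Falsifier. A two-term DNF offers only one binary choice, made at the end of the play, so a different construction is needed.

#### 6.2.1 Filling a Square

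Write $[\ell]=\{0,\dots,\ell\}^2$, and write $u\approx u'$ if $\|u-u'\|_\infty\le1$.

A *filling instance* consists of a finite set $V$, a reflexive and symmetric relation $\sim$ on $V$, and one subset of $V$ for each side of the square. The subsets for adjacent sides must intersect. For $u\in[\ell]$, let $\Lambda_\ell(u)$ be the intersection of the subsets for the sides containing $u$, or $V$ if $u$ is interior.

A *filling* is a map $f:[\ell]\to V$, for some $\ell\ge1$, such that $f(u)\in\Lambda_\ell(u)$ for all $u$, and $f(u)\sim f(u')$ whenever $u\approx u'$. This is a grid version of loop agreement [GK99, HR97].

**Lemma 6.** *It is undecidable whether a filling instance has a filling.*

*Proof.* It is undecidable whether a word represents the identity in a finitely presented group [Nov55, Boo59]. Attach one end of a cylinder to the presentation complex along the word, triangulate, and take the barycentric subdivision. We obtain a finite two-dimensional simplicial complex in which every clique of the 1-skeleton is a simplex. The free end of the cylinder is an induced cycle $\gamma$, and it is contractible exactly when the word is trivial.

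Let $V$ be the set of vertices, and let $\sim$ mean equal or adjacent. Cut $\gamma$ into four consecutive arcs, and assign their vertex sets to the four sides.

A filling is a simplicial map on a triangulated square. It sends each side into its arc and each corner to the common endpoint of two arcs. Arcs are contractible, so the image of the boundary is homotopic to $\gamma$. Hence $\gamma$ is contractible.

Conversely, a contraction gives a continuous map from the square to the complex that sends each side into its arc. Label each point by a vertex at which its image has the largest barycentric coordinate. This coordinate is at least $1/3$. On a sufficiently fine grid it stays positive at neighboring points, so neighboring labels lie in a common simplex. The labels form a filling. ∎

#### 6.2.2 The Sample

The idea is as follows. A positive structure is an observer who starts at a point of the square and reads the universal variables as signals. By choosing a cube, it says whether it outputs a particular vertex. A negative structure runs several observers together. There, Falsifier cannot choose the signals and can only name a value that they must avoid. This is enough to bring two observers arbitrarily close together, but never enough to tear the square.

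Given a filling instance, put

$$M=162|V|^2+1,\qquad K=8M,\qquad n=2M+1.$$

Let $\Delta$ be the finite set of probability distributions on $\mathbb Z_M$ whose values are multiples of $1/K^2$. These are the *signals*. Choose a prime field $\mathbb F$ large enough that we can regard both $\Delta$ and $[n]\times V$ as subsets of $\mathbb F$.

The signature has ternary symbols $\mathit{Add},\mathit{Mul}$, a binary symbol $\mathit{Sig}$, and unary symbols $\mathit{One},\mathit{Id},P_1,P_2$. We call $P_1$ and $P_2$ *flags*.

**Positive structures.** For each $(p,v)\in[n]\times V$ there is a structure $A_{p,v}$ with domain $\mathbb F$. The relations $\mathit{Add}$ and $\mathit{Mul}$ are the graphs of the field operations, and $\mathit{One}=\{1\}$. Further, $\mathit{Id}=\{(p,v)\}$, the relation $\mathit{Sig}$ is equality, and both flags are full.

**Negative structures.** Each is specified by positive structures $A_1,\dots,A_r$, called its *factors*, a flag $P_i$, and sets $S_b\subseteq\Delta^r$ for $b\in\mathbb Z_M$. Its domain is $\mathbb F^r\uplus\mathbb Z_M$. The relations $\mathit{Add},\mathit{Mul},\mathit{One},\mathit{Id}$ are those of $A_1\times\dots\times A_r$. The flag $P_i$ is $\mathbb F^r$, the other flag is empty, and

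$$\mathit{Sig}=(\mathbb F^r\times\mathbb F^r)\ \cup\ \{(b,\bar\mu):b\in\mathbb Z_M,\ \bar\mu\in S_b\}.$$

There are two kinds.

- For $p\approx p'$ and $v\not\sim v'$, the *conflict structure* $B_{p,v,p',v'}$ has factors $A_{p,v},A_{p',v'}$, flag $P_1$, and
$$S_b=\{(\mu,\mu')\in\Delta^2:\ \mu(b)=\mu'(b)=0,\ \|\mu-\mu'\|_1\le4/K\}.$$
- For $p\in[n]$, the *cover structure* $B_p$ has the factors $A_{p,v}$ for $v\in\Lambda_n(p)$, flag $P_2$, and $S_b=\{(\mu,\dots,\mu):\mu\in\Delta\}$.

**Small structures.** Let $O_0$ have domain $\{0\}$, with both flags empty and all other relations full. It is a negative example. For $i=1,2$, obtain $O_i$ from $O_0$ by setting $P_i=\{0\}$. Obtain $O_i^+$ from $O_i$ by adding an element $1$ and the single tuple $\mathit{Sig}(1,0)$. These four structures are positive examples.

#### 6.2.3 From a Filling to a Separator

For $\delta>0$, $e\in\mathbb Z_M$ and $a\in\mathbb R$, let $\lfloor a\rfloor_e$ be the largest element of $\delta(e+M\mathbb Z)$ that is at most $a$. For $\mu\in\Delta$, define

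$$U_\delta(a,\mu)=\sum_e\mu(e)\lfloor a\rfloor_e .$$

Then $0\le a-U_\delta(a,\mu)<M\delta$.

**Lemma 7.** *If $|a-a'|\le\delta$, there is $b\in\mathbb Z_M$ such that $|U_\delta(a,\mu)-U_\delta(a',\mu')|\le\delta/2$ for all $(\mu,\mu')$ in the set $S_b$ of a conflict structure.*

*Proof.* Say $a\le a'$. The interval $(a,a']$ contains at most one multiple of $\delta$. So there is $b$ such that $\lfloor a\rfloor_e=\lfloor a'\rfloor_e$ for all $e\ne b$. For $(\mu,\mu')\in S_b$, the difference equals

$$\sum_{e\ne b}(\mu(e)-\mu'(e))(\lfloor a\rfloor_e-a).$$

Its absolute value is at most $(4/K)M\delta=\delta/2$. ∎

**Lemma 8.** *If a filling exists, the sample has a prenex separator with a two-term DNF matrix.*

*Proof.* Let $f:[\ell]\to V$ be a filling, and choose $J\ge1$ with $2^J\ge\ell$. For $p\in[n]$ and $w\in\Delta^{2J}$, define a vertex $o(p,w)$ as follows.

Start at the point $p$. Update its first coordinate by $U_1,U_{1/2},\dots,U_{2^{1-J}}$, using the first $J$ letters of $w$. Update the second coordinate in the same way, using the remaining letters. Clamp each coordinate to the interval from $0$ to $1$, multiply by $\ell$, and round down. Finally, apply $f$.

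Each coordinate moves downward by less than $2M$ in total. A coordinate starting at $0$ thus ends at $0$ after rounding, and one starting at $n$ ends at $\ell$. Hence $o(p,w)\in\Lambda_n(p)$. Let

$$\rho_1=\{((p,v),w):w\in\Delta^{2J},\ o(p,w)=v\}\subseteq\mathbb F^{1+2J},$$

and let $\rho_2$ be its complement.

Each $\rho_i$ is the zero set of a polynomial over $\mathbb F$. Evaluate this polynomial step by step using $1$, addition and multiplication, and test the result $s$ by $\mathit{Add}(s,s,s)$. This gives a conjunction $\theta_i$ of atoms over $\mathit{Add},\mathit{Mul},\mathit{One}$ such that $\exists\bar u\,\theta_i(z,\bar y,\bar u)$ defines $\rho_i$. Our sentence is

$$\exists z\,\forall x_1\exists y_1\cdots\forall x_{2J}\exists y_{2J}\,\exists\bar u\ \bigvee_{i=1,2}\Bigl(P_i(z)\wedge\mathit{Id}(z)\wedge\bigwedge_t\mathit{Sig}(x_t,y_t)\wedge\theta_i\Bigr).$$

In $A_{p,v}$, Verifier plays $z=(p,v)$ and $y_t=x_t$, and she wins because $\rho_1$ and $\rho_2$ are complementary. In $O_i$ and $O_i^+$ she wins by always playing $0$. The sentence is false in $O_0$.

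In a cover structure $B_p$, only the second cube can hold. Falsifier plays elements of $\mathbb Z_M$, which forces $\bar y$ to be the same word $w\in\Delta^{2J}$ in all factors. Then $\theta_2$ requires $o(p,w)\ne v$ for every $v\in\Lambda_n(p)$, which is impossible.

In a conflict structure $B_{p,v,p',v'}$, only the first cube can hold. Falsifier tracks the two points obtained from $p$ and $p'$ by the updates above, using the two coordinates of Verifier's answers $y_t$. In each round he plays the element $b$ given by Lemma 7. Verifier must answer in $S_b$ or lose.

Let $w,w'$ be the two resulting words. After the last update, the two points differ by at most $2^{-J}\le1/\ell$ in each coordinate. So $o(p,w)\sim o(p',w')$. But $\theta_1$ requires these vertices to be $v$ and $v'$, and $v\not\sim v'$. ∎

#### 6.2.4 From a Separator to a Filling

We first use the small structures to normalize an arbitrary separator.

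**Lemma 9.** *Suppose that the sample has a prenex separator with a two-term DNF matrix. Then it has a separator $\bar Q\,(c_1\vee c_2)$ in which each $c_i$ is a conjunction of relational atoms, contains $P_i$ but not the other flag, and contains universal variables only as first arguments of $\mathit{Sig}$.*

*Proof.* The structures $O_i$ and $O_0$ have one element and differ only in $P_i$. So some cube $c_i$ is true in $O_i$ and contains a positive $P_i$-atom. Such a cube is false in $O_{3-i}$, so $c_1$ and $c_2$ are the two distinct cubes of the separator.

Since $c_i$ is true in $O_i$, it has no positive $P_{3-i}$-atom, and its only negative literals are negated $P_{3-i}$-atoms. Delete these literals. This weakens the sentence. It does not change the value in a negative example, because there at most one flag is nonempty.

In $O_i^+$, and in the negative structures with flag $P_i$, the sentence is equivalent to $\bar Q\,c_i$. By (★) applied in $O_i^+$, every variable except the earliest in each component of the equalities of $c_i$ is existential.

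Obtain $c_i'$ by replacing each variable of $c_i$ by the earliest one in its component and deleting the equalities. Then $c_i$ implies $c_i'$. Also $\bar Q\,c_i'$ implies $\bar Q\,c_i$, since Verifier can copy the earliest values. Thus $\bar Q\,(c_1'\vee c_2')$ is still a separator.

Finally, suppose that a universal variable occurred in $c_i'$ other than as the first argument of $\mathit{Sig}$. Falsifier would then win in $O_i^+$ by giving it the value $1$. ∎

Fix such a separator, with universal variables $x_1,\dots,x_N$ in order. Fix a winning strategy for Verifier in each $A_{p,v}$ and for Falsifier in each conflict and cover structure. A word $w\in\Delta^N$, read as values of $x_1,\dots,x_N$, determines a play in $A_{p,v}$. We say that *$c_i$ holds at $(A_{p,v},w)$* if it is true at the end of that play.

Let $B$ have factors $A_1,\dots,A_r$, and let $w_1,\dots,w_r\in\Delta^t$ with $t<N$. Running Verifier's strategy in $A_a$ on $w_a$, for each $a$, gives values in $\mathbb F^r$ to all existential variables before $x_{t+1}$. Let $e_B(w_1,\dots,w_r)$ be the value that Falsifier's strategy in $B$ then assigns to $x_{t+1}$.

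Call a tuple of words of equal length *legal* for $B$ if the following holds at every position $j$: whenever $e_B$ applied to the prefixes of length $j-1$ is an element $b\in\mathbb Z_M$, the tuple of $j$-th letters lies in $S_b$.

**Lemma 10.** *Let $B$ have flag $P_i$, and let $(w_1,\dots,w_r)$ be a legal tuple of words of length $N$. Then $c_i$ fails at some $(A_a,w_a)$.*

*Proof.* Suppose not. In $B$, give each existential variable the tuple of its values in the $r$ plays, and let Falsifier follow his strategy. Every atom of $c_i$ with only existential variables holds in the product of the factors, and so it holds in $B$.

Any other atom has the form $\mathit{Sig}(x_j,y)$ with $y$ existential. Since $\mathit{Sig}$ is equality in the factors, the value of $y$ is the tuple of $j$-th letters. If the value of $x_j$ lies in $\mathbb F^r$, the atom holds by definition. If it lies in $\mathbb Z_M$, the atom holds by legality. So $c_i$ is true, contradicting Falsifier's win. ∎

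The central step is that legal words can be spread over a whole square, whatever strategies Falsifier uses.

**Lemma 11.** *For each $t\le N$ there are $\ell\ge1$ and maps $p:[\ell]\to[n]$ and $w:[\ell]\to\Delta^t$ such that:*

1. *$p$ preserves $\approx$ and maps each side into the corresponding side;*
2. *whenever $u\approx u'$ and $v\not\sim v'$, the pair $(w(u),w(u'))$ is legal for $B_{p(u),v,p(u'),v'}$.*

*Proof.* For $t=0$, take $\ell=n$ and let $p$ be the identity. Suppose that $\ell,p,w$ have been found for some $t<N$.

For each ordered pair $u\approx u'$ and all $v\not\sim v'$, consider $e_B(w(u),w(u'))$, where $B=B_{p(u),v,p(u'),v'}$. If this value lies in $\mathbb Z_M$, call it *forbidden* at both $u$ and $u'$. A point has at most nine neighbors, counting itself, so at most $18|V|^2$ values are forbidden at it. Since $M>9\cdot18|V|^2$, we can choose for every $u$ an element $\chi(u)\in\mathbb Z_M$ that is not forbidden at any $u'\approx u$.

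Now refine the grid by a factor $K$. For $z\in[K\ell]$, let $\pi(z)=\lfloor z/K\rfloor$, taken coordinatewise. The map $\pi:[K\ell]\to[\ell]$ preserves $\approx$ and sides. Let $\lambda(s)=\max(0,1-|s|)$, and interpolate $\chi$ bilinearly:

$$\mu_z(e)=\sum_{u\in[\ell]:\ \chi(u)=e}\lambda(z_1/K-u_1)\,\lambda(z_2/K-u_2).$$

These distributions have three properties.

- The weights sum to $1$ and are multiples of $1/K^2$, so $\mu_z\in\Delta$.
- Changing one coordinate of $z$ by $1$ changes the weights by at most $2/K$ in the $\ell_1$ norm. So $z\approx z'$ implies $\|\mu_z-\mu_{z'}\|_1\le4/K$.
- Only points $u\approx\pi(z)$ have positive weight. So $\mu_z$ vanishes on every value forbidden at $\pi(z)$.

Label $z$ by the point $p(\pi(z))$ and the word $w(\pi(z))\,\mu_z$. Condition 1 is clear. For condition 2, let $z\approx z'$. The prefixes of length $t$ are legal by induction. If Falsifier's next value is $b\in\mathbb Z_M$, then $b$ is forbidden at both $\pi(z)$ and $\pi(z')$. Hence $(\mu_z,\mu_{z'})\in S_b$. ∎

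**Lemma 12.** *If the sample has a prenex separator with a two-term DNF matrix, then a filling exists.*

*Proof.* Apply Lemma 11 with $t=N$, and let $u\in[\ell]$. The constant tuple $(w(u),\dots,w(u))$ is legal for the cover structure $B_{p(u)}$. By Lemma 10, there is $f(u)\in\Lambda_n(p(u))\subseteq\Lambda_\ell(u)$ such that $c_2$ fails at $(A_{p(u),f(u)},w(u))$. Verifier wins this play, so $c_1$ holds there.

Suppose that $u\approx u'$ and $f(u)\not\sim f(u')$. Then $(w(u),w(u'))$ is legal for $B_{p(u),f(u),p(u'),f(u')}$, and $c_1$ holds in both factors. This contradicts Lemma 10. So $f$ is a filling. ∎

Lemmas 6, 8 and 12 prove undecidability for two-term DNF. Together with Lemmas 4 and 5, they complete the proof of Theorem 3.

## 7 Lower Bounds

### 7.1 A Lower Bound for Bounded Alternation

The tower of exponentials in Theorem 2 is unavoidable.

**Theorem 13.** *For each $d\ge1$ there is a fixed many-sorted shape grammar within $\Sigma_{2d+1}$ for which separator realizability is $(2d-1)$-EXPSPACE-hard, even with one positive and one negative example. Separator realizability for shape grammars of bounded alternation is TOWER-complete.*

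We show that each quantifier block can replace a structure by its set of homomorphisms into a small target, and then iterate this operation.

Consider finite structures $\mathcal X=(X,R_{\mathcal X})$ with one nonempty relation, of arity $r$. A *step* is a triple $\mathcal T=(D,T,\tilde T)$ with $T\subseteq D^r$ and $\tilde T\subseteq D^{r'}$. Let $\mathrm{Hom}(\mathcal X,T)$ be the set of homomorphisms from $\mathcal X$ to $(D,T)$. The structure $\mathcal T(\mathcal X)$ has this set as its domain, and its relation is

$$\{(h_1,\dots,h_{r'}):\ (h_1(x),\dots,h_{r'}(x))\in\tilde T\text{ for all }x\in X\}.$$

Write $\mathcal X\simeq\mathcal Y$ if there are homomorphisms in both directions. A homomorphism $\mathcal X\to\mathcal Y$ induces one $\mathcal T(\mathcal Y)\to\mathcal T(\mathcal X)$ by composition, so steps preserve $\simeq$. Adding or deleting isolated elements also preserves $\simeq$. Consequently, enlarging $D$ does not change $\mathcal T(\mathcal X)$ up to $\simeq$.

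**Lemma 14.** *Let $\mathcal X_0$ and steps $\mathcal T_0,\dots,\mathcal T_{2d}$ be given, with matching arities bounded by a constant. Suppose that $\mathcal X_{j+1}=\mathcal T_j(\mathcal X_j)$ has a nonempty relation for each $j<2d$. In polynomial time one can construct structures $A,B$ and a shape grammar $G$ within $\Sigma_{2d+1}$ such that some sentence of $L(G)$ is true in $A$ and false in $B$ if and only if $\mathrm{Hom}(\mathcal X_{2d},T_{2d})=\varnothing$. The grammar depends only on the arities.*

*Proof.* Let $r_j$ be the arity of $\mathcal X_j$. Enlarge the domains of all steps to one prime field $\mathbb F$. Write $C_j=A$ for even $j$ and $C_j=B$ for odd $j$. There are sorts $s_0,\dots,s_{2d}$. Each relation symbol has a level $j$ and uses only the sorts $s_{j-1}$ and $s_j$.

**Grammar.** Let $\mathcal F_{2d+1}=\{\bot\}$. For $j\le 2d$, let $\mathcal F_j$ consist of the formulas $\exists\bar y\,(\alpha\wedge\neg\psi)$, where $\bar y$ has sort $s_j$, $\alpha$ is a conjunction of atoms of level $j$, and $\psi\in\mathcal F_{j+1}$. After negations are pushed inward, $\mathcal F_0$ is given by a shape grammar within $\Sigma_{2d+1}$.

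**Positions.** We define sets $L_j$ and $R_j$ of assignments, in $C_j$ and $C_{j+1}$ respectively, to a set $U_j$ of variables of sort $s_{j-1}$. Start with $U_0=\varnothing$ and $L_0=R_0=\{\varnothing\}$.

Let $U_{j+1}$ have one variable for each function from $L_j$ to the sort $s_j$ of $C_j$. Extend each member of $L_j$ by evaluating these functions at it, and call the resulting set $L^+$. Let $\alpha_j$ be the conjunction of all atoms of level $j$ that are true throughout $L^+$. Let $R^+$ consist of all extensions of members of $R_j$ that satisfy $\alpha_j$. Finally, let $L_{j+1}$ and $R_{j+1}$ be the restrictions of $R^+$ and $L^+$, respectively, to $U_{j+1}$.

We claim that some formula of $\mathcal F_j$ is true on $L_j$ and false on $R_j$ if and only if some formula of $\mathcal F_{j+1}$ is true on $L_{j+1}$ and false on $R_{j+1}$.

Given such a $\psi\in\mathcal F_{j+1}$, take $\exists U_{j+1}(\alpha_j\wedge\neg\psi)$. Conversely, let $\exists\bar y\,(\alpha\wedge\neg\psi)$ be true on $L_j$ and false on $R_j$. Choose witnesses on $L_j$, and substitute for each $y$ its witness function in $U_{j+1}$. The atoms of $\alpha$ become atoms of $\alpha_j$. The substituted $\psi$ is false on $L^+$. It is true on $R^+$, since otherwise the original formula would hold somewhere on $R_j$. It does not mention the sort $s_{j-1}$, so its free variables lie in $U_{j+1}$. This proves the claim.

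It follows that a separator exists exactly when $L_{2d+1}=\varnothing$.

**Structures.** We interpret the symbols so that the following invariants hold.

- For even $j$, the set $L_{j+1}$ is $\mathrm{Hom}(\mathcal X,T_j)$ for some $\mathcal X\simeq\mathcal X_j$ with domain $U_{j+1}$.
- For odd $j$, there is $\mathcal Y\simeq\mathcal X_j$ with domain $Y$ such that $U_{j+1}=\mathbb F^Y$ and $L_{j+1}$ consists of the assignments $u\mapsto(u(a_1),\dots,u(a_{r_j}))$ for $\bar a\in R_{\mathcal Y}$.

The invariants imply inductively that $L_j$ and $R_j$ are nonempty for $j\le2d$. In $C_{j+1}$, symbols of level $j$ will ignore their arguments of sort $s_{j-1}$. So $L_{j+1}$ is simply the set of assignments to $U_{j+1}$ that satisfy $\alpha_j$ in $C_{j+1}$.

*Level $0$.* The sort $s_0$ is $X_0$ in $C_0$ and $\mathbb F$ in $C_1$. There is one symbol, interpreted as $R_{\mathcal X_0}$ in $C_0$ and as $T_0$ in $C_1$. Then $L_1=\mathrm{Hom}(\mathcal X_0,T_0)$.

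*Odd levels $j$.* Let $\mathcal X$ be given by the previous invariant, and put $\mathcal Y=\mathcal T_{j-1}(\mathcal X)$. Then $L_j=Y$. The sort $s_j$ is the ring $\mathbb F$ in $C_j$ and the ring $\mathbb F^{r_j}$ in $C_{j+1}$, with symbols $\mathit{Add},\mathit{Mul},\mathit{One}$. A further symbol $\mathit{Copy}(u,y)$ means $u=y$ in $C_j$ and $y\in\tilde T_{j-1}$ in $C_{j+1}$.

The arithmetic atoms of $\alpha_j$ say that an assignment is a unital ring homomorphism $\mathbb F^Y\to\mathbb F^{r_j}$. These homomorphisms are exactly the evaluations at tuples $\bar a\in Y^{r_j}$. The $\mathit{Copy}$ atoms say that $\bar a\in R_{\mathcal Y}$. This is the invariant.

*Even levels $j\ge2$.* The sort $s_j$ is $\mathbb F^{r_{j-1}}$ in $C_j$ and $\mathbb F$ in $C_{j+1}$. There is one symbol $W(u_1,\dots,u_{r_j},y_1,\dots,y_{r_j})$. In $C_j$, it says that $u_i=y_i\in T_{j-1}$ for every $i$, and that $(u_1,\dots,u_{r_j})$ lies in $\tilde T_{j-1}$ in every coordinate. In $C_{j+1}$, it says that $\bar y\in T_j$.

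Let $\mathcal Y$ be given by the previous invariant, and obtain $\mathcal Y^\circ$ by deleting its isolated elements. A map $Y^\circ\to\mathbb F$ is determined by its action on the tuples of $R_{\mathcal Y}$, so we may identify it with a variable in $U_{j+1}$. The tuples $\bar y$ occurring in atoms of $\alpha_j$ are then exactly the tuples in the relation of $\mathcal T_{j-1}(\mathcal Y^\circ)$. They make $U_{j+1}$ a copy of that structure with isolated elements added. This gives the invariant.

The invariant for $j=2d$ proves the lemma. ∎

*Proof of Theorem 13.* Several nonempty relations can be replaced by their Cartesian product without changing homomorphisms or steps. We therefore describe structures with three relations.

A *line of length $N\ge2$* has cells $1,\dots,N$ and some auxiliary elements. It has $\mathit{First}=\{1\}$ and $\mathit{Last}=\{N\}$. Its relation $\mathit{Next}$ consists of triples $(i,i+1,a)$ with $a$ auxiliary. Every $i<N$ begins such a triple, and every auxiliary element ends one.

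The *counter step* has domain $\{0,1,\mathsf{lo},\mathsf{at},\mathsf{hi},*\}$ and the following relations.

| | $T$ | $\tilde T$ |
|---|---|---|
| $\mathit{First}$ | $0,1,\mathsf{lo},\mathsf{at}$ | $0,*$ |
| $\mathit{Last}$ | $0,1,\mathsf{at},\mathsf{hi}$ | $1,*$ |
| $\mathit{Next}$ | $(a,b,*)$, where $a,b\in\{0,1\}$ or $(a,b)$ is one of $(\mathsf{lo},\mathsf{lo}),(\mathsf{lo},\mathsf{at}),(\mathsf{at},\mathsf{hi}),(\mathsf{hi},\mathsf{hi})$ | $(1,0,\mathsf{lo}),(0,1,\mathsf{at}),(0,0,\mathsf{hi}),(1,1,\mathsf{hi}),(*,*,*)$ |

A homomorphism from a line to $T$ sends the auxiliary elements to $*$. On the cells it is either a binary word or a carry word in $\mathsf{lo}^*\,\mathsf{at}\,\mathsf{hi}^*$. The relations $\tilde T$ pick out the all-zero word, the all-one word, and binary increment together with its carry word. So this step turns a line of length $N$ into a line of length $2^N$.

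Now take a deterministic Turing machine with an input on which it uses at most $N$ cells. In polynomial time, without reference to $N$, we can translate them into a cellular automaton with boundary symbol $\#$ that evolves from $0^N$ to $1^N$ exactly when the machine accepts. The leftmost cell starts the simulation, and the state $1$ spreads after acceptance.

The *automaton step* has as its domain $*$ and all windows $(a,b,c)$, where $b$ is a state and $a,c$ are states or $\#$. Its target $T$ requires consecutive windows to overlap, the first window to begin with $\#$, and the last to end with $\#$. It sends auxiliary elements to $*$. So the homomorphisms from a line are the configurations.

In $\tilde T$, the relations $\mathit{Start}$ and $\mathit{Goal}$ contain the windows with middle state $0$ and $1$, respectively. The relation $\mathit{Move}$ contains the pairs of windows in which the middle state of the second is the update of the first. Each relation also contains the all-$*$ tuple. The result of this step is the configuration graph, with $0^N$ and $1^N$ marked.

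The final target has domain $\{0,1\}$, with $\mathit{Start}=\{1\}$, $\mathit{Goal}=\{0\}$ and $\mathit{Move}={\le}$. The configuration graph has no homomorphism to it exactly when $1^N$ is reachable from $0^N$.

Start with a line of polynomial length. Use $2d-1$ counter steps, the automaton step and the final target. Lemma 14 gives $(2d-1)$-EXPSPACE-hardness. The construction is uniform in $d$, so it also gives TOWER-hardness. Membership in TOWER is part of Theorem 2. ∎

### 7.2 Open Problems

For $\Sigma_d$, our upper and lower bounds on the height of the tower differ by a factor of about two. The lower bound uses sorts, and we have not determined the complexity over a fixed one-sorted signature. We also do not know whether separability by two-term DNF remains undecidable for a single pair of graphs.

## 8 Further Results and Discussion

### 8.1 Classification of Prenex Classes

Alternation collapses when the matrix may be copied. The following lemma is the $\Pi_2$ collapse known for positive Horn logic [CMM15], stated for an arbitrary matrix. It holds with sorts as well.

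**Lemma 15.** *On structures with at most $n$ elements, a formula $\bar Q\,\theta$ is equivalent to a formula $\forall\bar u\,\exists\bar z\,\bigwedge_w\theta_w$, where each $\theta_w$ has the shape of $\theta$.*

*Proof.* Let $x_1,\dots,x_s$ be the universal variables of $\bar Q$. Introduce universal variables $u_{j,1},\dots,u_{j,n}$ for each $x_j$. For each existential variable $y$ preceded by $j$ universal variables, introduce an existential variable $y_v$ for every $v\in\{1,\dots,n\}^j$.

For $w\in\{1,\dots,n\}^s$, obtain $\theta_w$ by substituting $u_{j,w_j}$ for $x_j$ and $y_v$ for $y$, where $v$ is the appropriate prefix of $w$.

A winning strategy for Verifier supplies values for the $y_v$. Conversely, let $u_{j,1},\dots,u_{j,n}$ enumerate the range of $x_j$. The values of the $y_v$ then describe a winning strategy. ∎

**Theorem 16.** *Fix a set $\mathcal Q$ of prefixes, a number $k\ge1$, and one of the matrix classes $k$-term DNF, $k$-clause CNF and $k$-term pDNF. Separator realizability for the resulting prenex sentences, with the signature given in the input, is undecidable if and only if $k\ge2$ and $\mathcal Q$ has unbounded alternation.*

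*Proof.* One direction is Theorem 3. For the other, close $\mathcal Q$ under subsequences. This does not change expressive power, and it makes $\mathcal Q$ regular by Higman's lemma [Hig52]. If the alternation is bounded, Theorem 2 applies.

Otherwise all prefixes are allowed and $k=1$. The matrices are then closed under conjunction or under disjunction. Lemma 15 or its dual reduces the prefixes to $\forall^*\exists^*$ or $\exists^*\forall^*$, and Theorem 2 applies again. ∎

### 8.2 Grammars with Branching Recursion

The same collapse applies inside a grammar. Call a component *saturated* if:

- it has a production $X\to Y\wedge Z$ or $X\to Y\vee Z$ with $X,Y,Z$ all in the component; and
- every nonterminal occurring in its productions derives both $\top$ and $\bot$.

**Theorem 17.** *Separator and query realizability and synthesis are decidable for shape grammars in which every mixed component is saturated.*

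*Proof.* Take a mixed component, and assume by duality that its branching production uses $\wedge$. Suppose that $X$ and $Y$ lie in it and that $Y$ occurs in a production of $X$. Every formula of $Y$ is equivalent to a formula of $X$, by adding a vacuous quantifier or a neutral constant. So all nonterminals of the component have the same formulas up to equivalence. These formulas are closed under conjunction and under the internal quantifiers.

Make a copy of the component, with nonterminals $X^\circ$, in which each internal production $X\to Q\,Y$ becomes $X^\circ\to Y^\circ$. Every formula of $X^\circ$ is equivalent to a formula of $X$. Conversely, moving the internal quantifiers to the front turns a formula of $X$ into $\bar Q\,\theta$, with $\theta$ a formula of $X^\circ$.

By Lemma 15, the formulas of $X$ define the same relations on the input structures as the formulas $\forall^*\exists^*\bigwedge_i\theta_i$, where the quantifier symbols are internal ones and each $\theta_i$ is a formula of $X^\circ$. Replace the productions of each $X$ in the component by productions for these formulas. This removes one mixed component and creates none.

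Repeat until no mixed component remains, and apply Theorem 2. If a solution exists, enumeration finds a smallest one in the original grammar. ∎

### 8.3 Discussion

A learner that fixes the number of terms and tries longer and longer prefixes will find a separator if one exists. By Theorem 3, with two or more terms, no computable function of the sample can tell it when to stop. Likewise, no effective proof system for unrealizability in these classes is both sound and complete.

Decidability is not monotone in the hypothesis class. One cube is decidable and so are unrestricted matrices, while every fixed number of cubes from two onward is undecidable. A classification of all shape grammars remains open.

## 9 Related Work

*Learning with Grammars.* Our problems extend those of Krogmeier and Madhusudan [KM22], whose finite-variable method is the last step of §5.2. Their later meta-theorem [KM23] covers languages that can be evaluated with memory bounded in terms of the structure, and it too treats first-order logic with finitely many variables. Undecidability is known for syntax-guided synthesis against logical specifications [CRST15], and for $\lambda$-definability in finite type hierarchies [Loa01]. Theorem 3 needs neither logical specifications nor higher types.

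*Quantified Separators.* Koenig, Padon, Immerman and Aiken [KPIA20] reduce separation with a bounded number of quantifiers to SAT, using $k$-clause CNF matrices. Koenig, Padon, Shoham and Aiken [KPSA22] introduce pDNF and report that two terms suffice for almost all the lemmas in their benchmarks. Theorem 16 classifies these hypothesis classes when the prefix length is unrestricted.

*Definability over Finite Structures.* Identifying variables with equal columns goes back to the Galois theory of primitive positive definability [Gei68]. That definability problem is coNEXPTIME-complete [Wil10, CD15], and those hardness proofs use products to build exponentially large objects. Positive Horn containment is decidable [CMM15]. The positions in Lemma 14 are those of formula-size games [AI03], and our steps are the hom-functors of natural duality theory [CD98].

*Sources of Undecidability.* Loop contractibility was used to prove undecidability of distributed task solvability by Gafni and Koutsoupias [GK99] and by Herlihy and Rajsbaum [HR97]. Lemma 6 adapts their idea, and Lemma 7 is a form of approximate agreement [DLPSW86]. The additional difficulty here is that Falsifier may treat different pairs of observers inconsistently, which Lemma 11 handles. Tilings have also been encoded in polymorphisms of promise constraint problems [Lar25] and in p-morphic images of Medvedev frames [AK26]. The map $h$ in Lemma 5 uses a back condition of the latter kind.

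## 10 Conclusion

Grammar-restricted learning of first-order formulas remains decidable without a bound on variables, provided that the grammar leaves the choice of variables free and bounds alternation. The complexity rises from EXPTIME to TOWER. With neither bound, a single disjunction between two cubes makes learning from finitely many finite structures undecidable.
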